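\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\UU}{\mathrm U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}

\title[Adjunction for admissible representations]{Adjunction formulas for the Emerton--Jacquet functor on admissible representations}
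\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergdall and Chojecki showed that the Emerton--Jacquet functor is adjoint to locally analytic parabolic induction under a non-criticality hypothesis, when the inducing representation is finite-dimensional up to a smooth factor and the target embeds in an admissible Banach representation. We prove the adjunction for admissible acyclic targets and all inducing representations with central and infinitesimal characters, and we show that non-criticality is necessary as well as sufficient. We also remove very strong admissibility and algebraicity of weights from Breuil's adjunction formula. Examples show that neither acyclicity nor admissibility can be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, a connected reductive group $\mathbf G$ over $\Qp$ and a proper parabolic subgroup $\mathbf P$. Groups over finite extensions of $\Qp$ are included by restriction of scalars. We write $G$, $P=L_PN$ and $P^-=L_PN^-$ for the points of $\mathbf G$, $\mathbf P$ and an opposite parabolic, $Z$ for the center of $L_P$, and $\delta_P$ for the modulus character. The coefficient field $L$ is a finite extension of $\Qp$ that splits $\mathbf G$. Locally analytic representations are always on $L$-vector spaces of compact type, and $\Ind$ means locally analytic induction.

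\subsection{The Emerton--Jacquet functor}
Let $J_P$ be the functor constructed in \cite{em1}. Call a locally analytic representation $U$ of $L_P$ \emph{$Z$-bounded} if it is an increasing union of continuously embedded $Z$-stable Banach spaces. This holds when $U$ is admissible or has a generalized central character. For such $U$ and any locally analytic representation $V$ of $G$ there is a natural map
\begin{equation}\label{eq:adj}
\adj_{U,V}:\Hom_G\bigl(\Ind_{P^-}^GU(\delta_P^{-1}),V\bigr)\longrightarrow\Hom_{L_P}\bigl(U,J_P(V)\bigr).
\end{equation}
Its smooth counterpart is bijective by Bernstein's second adjointness theorem, but \eqref{eq:adj} can fail to be injective or surjective.

Emerton \cite[Theorem 0.13]{em2} obtained a substitute by shrinking both sides. Breuil \cite[Proposition 4.2, Th\'eor\`eme 4.3]{br} obtained one for algebraic weights, using the representations $\mc F_{P^-}^G(Q,\pi)$ of Orlik and Strauch. Bergdall and Chojecki \cite[Theorem A]{bc} proved that \eqref{eq:adj} itself is bijective when $\mathbf G$ comes from a split group, $U=U_0\otimes\pi$ with $U_0$ finite-dimensional and absolutely simple over $\mf l$ and $\pi$ smooth of finite length with a central character, and $V$ satisfies an acyclicity and a non-criticality condition. Breuil and Herzig \cite[\S4]{bh} generalized the resulting statement about socles, for Borel subgroups and locally algebraic characters. In these results $V$ is taken to be \emph{very strongly admissible}, meaning that it is admissible and embeds in an admissible Banach representation.

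\subsection{Statement of theorem}
Choose over $L$ a maximal torus of $\mathbf L_{\mathbf P}$ and a Borel subgroup of $\mathbf P$ containing it. For a weight $\lambda$, let $\xi_\lambda$ be the infinitesimal character of the Verma module $M_{\mf l}(\lambda)$ of the Levi subalgebra $\mf l$. A \emph{type} is a pair $\tau=(\omega,\xi_\lambda)$, where $\omega:Z\to L^\times$ is a continuous character whose derivative is the restriction of $\lambda$. It defines a maximal ideal $\mf m_\tau$ in the tensor product of $L[Z]$ with the center of $\UU(\mf l)$. A representation \emph{has type $\tau$} if $\mf m_\tau$ kills it, and \emph{has generalized type $\tau$} if a power of $\mf m_\tau$ does. By \cite{ds}, every absolutely irreducible admissible representation of $L_P$ has a type after enlarging $L$.

\begin{defi}\label{def:companion}
Let $\tau=(\omega,\xi_\lambda)$. Consider non-empty chains $\lambda=\lambda_0,\dots,\lambda_d$ with $\lambda_i=\lambda_{i-1}-n_i\alpha_i$, where $\alpha_i$ is a root of $\mf n$ and $n_i=\langle\lambda_{i-1}+\rho,\alpha_i^\vee\rangle$ is a positive integer. The types $(\omega\prod_i\alpha_i^{-n_i}|_Z,\ \xi_{\lambda_d})$ are the \emph{companions} of $\tau$. We say that
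\begin{enumerate}
\item $V$ is \emph{non-critical at $\tau$} if $J_P(V)[\mf m_{\tau'}]=0$ for every companion $\tau'$ of $\tau$;
\item $V$ is \emph{acyclic at $\tau$} if $\Ext^1_{\mf p}(W,V)=0$ for every $\mf l$-module $W$, inflated to $\mf p$, whose infinitesimal character is that of a companion of $\tau$.
\end{enumerate}
\end{defi}

\begin{theoA}[Sections \ref{ss:suff} and \ref{ss:nec}]
Let $V$ be an admissible locally analytic representation of $G$ which is acyclic at the type $\tau$. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is non-critical at $\tau$.
\item[(ii)] $\adj_{U,V}$ is bijective for every locally analytic representation $U$ of $L_P$ of generalized type $\tau$.
\item[(iii)] $\adj_{U,V}$ is injective for every locally analytic representation $U$ of $L_P$ of type $\tau$.
\end{enumerate}
\end{theoA}

There is no finiteness condition on $U$, and no Banach representation is required to contain $V$. A type has finitely many companions, and for generic $\lambda$ it has none. In that case \eqref{eq:adj} is bijective for all admissible $V$. Acyclicity holds at every type if, for some compact open $H\subset G$, the restriction $V|_H$ is a direct summand of $C^{\rm an}(H,L)^n$ (Lemma \ref{lem:inj}). This is the usual situation for completed cohomology of definite unitary groups.

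For $U=U_0\otimes\pi$ as in \cite{bc}, the proof uses only finite-dimensional $W$ and only some of the companions. So it contains \cite[Theorem A]{bc}, with weaker hypotheses (Corollary \ref{cor:bc}). If $V$ is moreover injective over $\UU(\mf g)$, then only the constituents of the generalized Verma module of $U_0$ need to be tested, as was hoped in \cite[Remark 4.5]{bc}, and we give an exact criterion (Theorem \ref{thm:fd}).

\subsection{Relationship with the formulas of Emerton and Breuil}
Without acyclicity or non-criticality, maps out of a parabolic induction are still determined on the big cell.

\begin{theoB}[Theorem \ref{thm:ext} and Corollary \ref{cor:os}]
Let $V$ be any admissible locally analytic representation of $G$. For every $Z$-bounded $U$, restriction to locally polynomial functions on $N$ is a bijection
\[\Hom_G(\Ind_{P^-}^GU,V)\xrightarrow{\ \sim\ }\Hom_{(\mf g,P)}(C_c^{\rm lp}(N,U),V).\]
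In the split setting of \cite{bc}, for every $Q\in\mc O^{P^-}$, with arbitrary weights, and every smooth admissible $\pi$,
\[\Hom_G(\mc F_{P^-}^G(Q,\pi),V)\simeq\Hom_{(\mf g,P)}(Q^-\otimes C_c^{\rm sm}(N,\pi),V).\]
\end{theoB}

For very strongly admissible $V$, the first formula was proved by Emerton under further conditions on $U$ \cite[Corollary 4.3.3]{em2}, and the second by Breuil for algebraic weights. The extension to $\mc O^{P^-}$ is asked for in \cite[\S1.4]{bc}. For Borel subgroups and integral weights, the resolutions of Strauch and Wu \cite{sw} are closely related to Theorem B. They warn, following \cite{bb}, that $p$-adic Liouville weights may obstruct their method. We show that such weights cause no trouble for admissible $V$, and that they do give non-admissible counterexamples to both theorems (Proposition \ref{prop:liouville}). We do not treat the derived adjunction raised in \cite{sw}.

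\subsection{Methods}
Theorem B rests on a contraction estimate for a Hecke operator on polynomials of large degree, modelled on Stevens' control theorem for modular symbols \cite{ps}. It works because the analytic vectors of a fixed radius in an admissible representation form a single Banach space. The passage from the big cell to $G$ follows the outline of \cite[\S4]{em2}, and we include a proof.

For Theorem A we extend a map from constant to polynomial functions one degree at a time. The idea of killing the obstruction by acyclicity and the absence of companions comes from \cite{be} and \cite{bc}. Their tools, composition series and compact operators, are not available for infinite-dimensional $U$. We replace them by a strong linkage principle for $\mf n^-$-homology (Section \ref{sec:hom}) and a Fredholm alternative over a completed enveloping algebra (Section \ref{ss:fred}).

\subsection{Notations}
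The symbols $\mf g,\mf p,\mf l,\mf n,\mf n^-$ denote Lie algebras tensored with $L$, and $\Ext$ groups are those of abstract modules. We write $\lambda'\uparrow\lambda$ when $\lambda'$ is strongly linked to $\lambda$ in the sense of \cite[\S5.1]{hum}. Fix a cocharacter $\mu$ of the center of $\mathbf L_{\mathbf P}$ whose grading $\mf g=\bigoplus\mf g_j$ has $\mf g_0=\mf l$ and $\bigoplus_{j>0}\mf g_j=\mf n$. Put $z=\mu(p)$, so that $\Ad(z)=p^j$ on $\mf g_j$.

Fix a graded $\Zp$-lattice $\mf h=\mf h^-\oplus\mf h^0\oplus\mf h^+$ in $\operatorname{Lie}(G)$. After scaling, we may assume that $[\mf h,\mf h]\subset p^2\mf h$, that $\exp(\mf h)$ is a uniform subgroup of $G$, and that the group law of $N$ has integral coefficients in a basis of $\mf h^+$. Put $N_0=\exp(\mf h^+)$, $N_s=z^sN_0z^{-s}$ and $Z^+=\{t\in Z:tN_0t^{-1}\subset N_0\}$.

Choose $t_1=z,t_2,\dots,t_r$ generating a dense subgroup $\Gamma$ of $Z$. Multiplying by powers of $z$, we arrange that $t_i\in Z^+$ and $\Ad(t_i^{-1})\mf h^-\subset p\mf h^-$. Fix $m_0\ge1$ with $\Ad(t_i^{-1})p^{m_0}\mf h^+\subset\mf h^+$ for all $i$.

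\section{Reminders and preliminaries}

We use freely the standard properties of spaces of compact type \cite[\S1]{st1}, \cite[\S1.1]{em0}. They are complete and reflexive, closed subspaces and Hausdorff quotients are again of compact type, every bounded subset is bounded in one of the defining Banach spaces, and the closed graph theorem holds.

\subsection{Polynomial functions}
Let $A=\bigoplus_{k\ge0}A_k$ be the ring of polynomial functions on $N$, graded so that $z^{-1}$ acts on $A_k$ by $p^k$. The polynomials with integral coefficients in a homogeneous basis of $\mf h^+$ form a graded lattice $A^\circ$, stable under $N_0$, $\mf h^+$ and $\mf h^0$.

For a $\mf p^-$-module $U$, put $\nabla(U)=A\otimes U$. This is the $\mf g$-module of $\mf n$-nilpotent vectors in $\Hom_{\UU(\mf p^-)}(\UU(\mf g),U)$; see \cite[\S3.3]{bc}. If $U$ is inflated from $\mf l$, then $\nabla(U)$ is graded by $\nabla_k=A_k\otimes U$, and $\mf g_j$ lowers degrees by $j$. If $U$ is a locally analytic representation of $P^-$, then $\nabla(U)$ is a $(\mf g,P)$-module and
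\[C_c^{\rm lp}(N,U)=\nabla(U)\otimes C_c^{\rm sm}(N)\subset\Ind_{P^-}^GU .\]
Here $G$ acts by right translation, and $\mf g$ acts only on the first tensor factor.

\subsection{Analytic subsets}
Let $V$ be a locally analytic representation of $G$. A \emph{Lie lattice} is an open $\Zp$-subalgebra $\mf a\subset\mf h$. Let $\UU(\mf a)$ be the $\mc O_L$-subalgebra of $\UU(\mf g)$ that it generates, and let $\widehat\UU(\mf a)$ be the $p$-adic completion. The set $\exp(p^2\mf a)$ is a uniform group \cite[Chapter 9]{ddms}. By the Campbell--Hausdorff formula, $\exp X\mapsto e^X=\sum X^k/k!$ is a homomorphism from it to $\widehat\UU(\mf a)^\times$.

\begin{defi}
A subset $B\subset V$ is \emph{$\mf a$-analytic} if $\UU(\mf a)B$ is bounded and $\exp(X)v=e^Xv$ for all $v\in B$ and $X\in p^2\mf a$. A vector $v$ is \emph{$N_0$-polynomial} if it is $\mf n$-nilpotent and $\exp(X)v=e^Xv$ for all $X\in\mf h^+$.
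\end{defi}

The first property is preserved by scaling $B$, by finite sums, and by shrinking $\mf a$.

\begin{lemm}\label{lem:an}
\begin{enumerate}
\item Every bounded subset of $V$ is $p^m\mf h$-analytic for $m\gg0$.
\item The closed $\UU(\mf a)$-module generated by an $\mf a$-analytic set is $\mf a$-analytic.
\item Let $B$ be $\mf a$-analytic, and let $\mf q\subset\mf h$ be a $\Zp$-subalgebra such that $\mf a+\mf q$ is a Lie lattice. If $\mf qB\subset B$ and $\exp(X)=e^X$ on $B$ for $X\in p^2\mf q$, then $B$ is $(\mf a+\mf q)$-analytic.
\end{enumerate}
\end{lemm}

\begin{proof}
The orbit map $V\to C^{\rm an}(\exp\mf h,V)$ is continuous \cite[Theorem 3.6.12]{em0}. So the orbits of the vectors in a bounded set are given on a common ball by a bounded family of power series. In coordinates of the second kind, their coefficients are the divided monomials $X^\alpha v/\alpha!$. This gives (1).

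For (2), let $W$ be the module in question. It is bounded and complete, so the series $e^X$ converges uniformly on $W$ to a continuous operator. Both $\exp(X)$ and $e^X$ conjugate $u\in\UU(\mf a)$ to $\Ad(\exp X)u$. As they agree on $B$, they agree on $W$.

For (3), put $\mf d=\mf a+\mf q$. Since $\UU(\mf d)$ is spanned by $\UU(\mf a)\UU(\mf q)$, the closed $\UU(\mf d)$-module $W$ generated by $B$ is bounded. The elements $\exp X\in\exp(p^2\mf d)$ that act on $W$ as $e^X$ form a subgroup. By the argument for (2), it contains $\exp(p^2\mf a)$ and $\exp(p^2\mf q)$. It is therefore open and surjects onto the Frattini quotient $p^2\mf d/p^3\mf d$, so it is the whole group.
\end{proof}

Admissibility enters the paper only through the next lemma, a form of the finiteness in \cite[\S6.1]{em0}.

\begin{lemm}\label{lem:adm}
Let $V$ be admissible and $\mf a$ a Lie lattice. There are finitely many $\ell_j\in V'$ such that
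\[B_{\mf a}=\{v\in V:\ v\text{ is $\mf a$-analytic, and }|\ell_j(uv)|\le1\text{ for all $j$ and all }u\in\UU(\mf a)\}\]
is closed and $\mf a$-analytic. Every $\mf a$-analytic set lies in a scalar multiple of $B_{\mf a}$.
\end{lemm}

\begin{proof}
Put $H=\exp(p^2\mf a)$ and $R=\widehat\UU(\mf a)[1/p]$. The locally analytic homomorphism $H\to R^\times$ extends to a continuous homomorphism on the distribution algebra $D(H)$. This factors through one of the Banach algebras defining its Fr\'echet--Stein structure. As $V'$ is coadmissible \cite{st2}, the right $R$-module $V'\otimes_{D(H)}R$ is generated by finitely many elements $\ell_j\otimes1$.

If $v$ is $\mf a$-analytic, then $u\mapsto uv$ extends to a continuous map $R\to V$. It is $H$-equivariant by Lemma \ref{lem:an}(2), hence $D(H)$-linear. Given $\ell\in V'$, write $\ell\otimes1=\sum\ell_j\otimes u_j$. Then $\ell(v)=\sum\ell_j(u_jv)$, so $|\ell|\le\max\|u_j\|$ on $B_{\mf a}$. Thus $B_{\mf a}$ is weakly bounded, hence bounded. It is $\UU(\mf a)$-stable, so it is $\mf a$-analytic, and it is closed by Lemma \ref{lem:an}(2). The last assertion holds because each $\ell_j$ is bounded on bounded sets.
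\end{proof}

Given $m\ge m_0$, put $\mf a_s=p^{m+s}\mf h^-\oplus p^m\mf h^0\oplus p^m\mf h^+$ for $s\ge-1$. For $s\ge0$ this is $p^{m+s}\mf h+p^m(\mf h^0\oplus\mf h^+)$, while $p^m\mf h\subset\mf a_{-1}\subset p^{m-1}\mf h$. In both cases $\mf a_s$ is a Lie lattice normalized by $N_0$.

\begin{lemm}\label{lem:improve}
Let $s\ge0$, and let $B$ be an $\mf a_s$-analytic set of $N_0$-polynomial vectors with $\mf h^+B\subset B$. Then $nt_iB$ is $\mf a_{s-1}$-analytic for all $n\in N_0$ and all $i$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:an}(3), $B$ is analytic for the Lie lattice $\mf a_s+\mf h^+$. This lattice contains $\Ad(t_i^{-1})\mf a_{s-1}=\Ad(nt_i)^{-1}\mf a_{s-1}$.
\end{proof}

\subsection{Hecke operators}\label{ss:hecke}
Put $\mc S=C_c^{\rm sm}(N)\otimes\delta_P^{-1}$. If $Q$ is an abstract representation of $NZ$, then $Z^+$ acts on $\Hom_{N_0}(Q,V)$ by
\[(T_t\varphi)(q)=\delta_P(t)\sum_{n\in N_0/tN_0t^{-1}}nt\,\varphi(t^{-1}n^{-1}q).\]
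For trivial $Q$ this is the usual action $\pi_t$ on $V^{N_0}$, which commutes with $\mf l$.

\begin{lemm}\label{lem:hecke}
The map $\Phi\mapsto\varphi=\Phi(-\otimes\one_{N_0})$ identifies linear $N\Gamma$-equivariant maps $Q\otimes\mc S\to V$ with the common fixed points of $T_{t_1},\dots,T_{t_r}$. If $Q$ has a compatible action of $\mf p$ or $\mf g$, then $\Phi$ commutes with it if and only if $\varphi$ does.
\end{lemm}

\begin{proof}
The space $Q\otimes\mc S$ is the increasing union over $s$ of the spaces $\bigoplus_{n\in N/N_s}nz^s(Q\otimes\one_{N_0})$. The rules $nz^s(q\otimes\one_{N_0})\mapsto nz^s\varphi(q)$ are compatible exactly when $T_z\varphi=\varphi$. This describes the maps commuting with $N$ and $z$. Under this description $t\Phi t^{-1}$ corresponds to $T_t\varphi$. The last assertion is clear from the formula.
\end{proof}

We use two facts from \cite[Theorem 3.5.6, Proposition 3.4.9]{em1}. First, for $Z$-bounded $U$,
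\[\Hom_P(U\otimes\mc S,V)=\Hom_{L_P}(U,J_P(V)).\]
The map \eqref{eq:adj} is restriction to $U\otimes\mc S$ followed by this identification. Second, $J_P(V)^{Z=\omega}$ is identified, topologically and $\mf l$-equivariantly, with the subspace of $V^{N_0}$ on which $\pi_t=\omega(t)$ for all $t\in Z^+$. By Lemma \ref{lem:hecke} and the density of $\Gamma$, it suffices to impose this for $t=t_1,\dots,t_r$.

\begin{lemm}\label{lem:average}
Let $\mf q$ be $\mf p$ or $\mf g$. Let $Q'\subset Q$ be locally $\mf n$-nilpotent $\mf q$-modules, with $N$ acting by exponentials. If $\Ext^1_{\mf q}(Q/Q',V)=0$, then every $(\mf q,N_0)$-equivariant map $Q'\to V$ extends to such a map on $Q$.
\end{lemm}

\begin{proof}
Choose a $\mf q$-equivariant extension $\psi$. For $q\in Q$, a small open subgroup of $N$ acts by exponentials on the finite-dimensional space $\psi(\UU(\mf n)q)$. Hence $n\mapsto n\psi(n^{-1}q)$ is locally constant, and we may average it over $N_0$.
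\end{proof}

The following lemma rests on the flatness of completed enveloping algebras; compare \cite{ss} and \cite[\S5.2]{bhs}.

\begin{lemm}\label{lem:inj}
For $H\subset G$ compact open, $C^{\rm an}(H,L)$ is injective over $\UU(\mf g)$, and hence over $\UU(\mf p)$.
\end{lemm}

\begin{proof}
By Baer's criterion, it suffices to show that $\Hom_{\mf g}(F_\bullet,C^{\rm an}(H,L))$ is exact in positive degrees when $F_\bullet$ is a resolution of some module by finitely generated free modules. This is a complex of sections of sheaves on a profinite space, so we may check exactness on stalks. Every stalk of $C^{\rm an}$ is isomorphic to $\varinjlim_mR_m'$, where $R_m=\widehat\UU(p^m\mf h)[1/p]$. The Banach algebra $R_m$ is flat over $\UU(\mf g)$ and noetherian. So $R_m\otimes F_\bullet$ is exact in positive degrees and has closed images, and its dual is exact in positive degrees by Hahn--Banach. The second assertion follows because $\UU(\mf g)$ is free over $\UU(\mf p)$.
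\end{proof}

\section{Homology of some dual Verma modules}\label{sec:hom}

\begin{lemm}\label{lem:link}
The companions of $\tau=(\omega,\xi_\lambda)$ do not depend on the choice of $\lambda$. They are the types $(\omega\beta,\xi_{\lambda'})$ with $\lambda'\uparrow\lambda$ and $\beta=(\lambda'-\lambda)|_Z\neq1$. A companion of a companion of $\tau$ is a companion of $\tau$.
\end{lemm}

\begin{proof}
The Weyl group of $\mf l$ permutes the roots of $\mf n$ without changing their restrictions to $Z$. So its dot action takes chains as in Definition \ref{def:companion} to chains that define the same type. This gives the first and last assertions. It also lets us move the reflections in roots of $\mf l$ to the end of any strong linkage chain, where they do not affect the type.
\end{proof}

Put $\mc R=\UU(\mf l)\otimes L[Z]$. For an $\mc R$-module $U$, grade the Chevalley--Eilenberg complex $\bigwedge^\bullet\mf n^-\otimes\nabla(U)$ by placing $\mf g_{-j}$ in degree $j$. Let $H_{i,k}(U)$ be the degree $k$ part of $H_i(\mf n^-,\nabla(U))$. It is again an $\mc R$-module.

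\begin{prop}\label{prop:hom}
Let $k\ge1$.
\begin{enumerate}
\item If $U$ has generalized type $\tau$, then $H_{i,k}(U)$ has a finite filtration in which the type of each graded piece is a companion of $\tau$.
\item If $U$ is a finite-dimensional simple $\mf l$-module of highest weight $\lambda$ on which $Z$ acts by $\omega$, then $H_{i,k}(U)$ is a finite sum of finite-dimensional simple $\mf l$-modules. Their highest weights satisfy $\lambda'\uparrow\lambda$ and $\lambda'\ne\lambda$, and $Z$ acts on them by $\omega\cdot(\lambda'-\lambda)|_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex is a direct sum, over characters $\beta$ of $Z$, of complexes
\[C_\beta(U)=(\textstyle\bigwedge^\bullet\mf n^-\otimes A)_\beta\otimes U.\]
The first factor is a finite-dimensional algebraic representation of $L_P$. The differentials are matrices with entries in $\UU(\mf l)$ that do not depend on $U$. Each degree $k\ge1$ involves finitely many $\beta$, all non-trivial.

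We start with modules in category $\mc O$. The $\mf n^-$-homology of a Verma module $M(\nu)$ is $M_{\mf l}(\nu)$, in degree zero. By \cite[Theorem 5.1]{hum} and induction along $\uparrow$, all composition factors of $H_*(\mf n^-,L(\nu))$ over $\mf l$ have highest weights $\nu'\uparrow\nu$. Now $\nabla$ is exact and $\nabla(M_{\mf l}(\lambda)^\vee)=M(\lambda)^\vee$. Therefore, if $U$ is $M_{\mf l}(\lambda)$ or its simple quotient, every composition factor of the homology of $C_\beta(U)$ has a highest weight $\lambda'$ with
\begin{equation}\label{eq:link}
\lambda'\uparrow\lambda,\qquad(\lambda'-\lambda)|_Z=\beta.
\end{equation}
This proves (2).

For (1), long exact sequences reduce us to $U$ of type $\tau=(\omega,\xi_\lambda)$. Choose $\lambda$ dominant for $\mf l$, in the sense that $M_{\mf l}(\lambda)$ is projective in category $\mc O$. By Kostant's theorem, an ideal of finite codimension in the center of $\UU(\mf l)$ kills $C_\beta(U)$ for all $U$ with infinitesimal character $\xi_\lambda$. So $C_\beta=\bigoplus_{\xi'}C_{\beta,\xi'}$, according to generalized infinitesimal characters. Each term of $C_{\beta,\xi'}$ is a projective $\xi_\lambda$-functor, that is, a direct summand of tensoring with a finite-dimensional module.

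Suppose that $\xi'$ is not $\xi_{\lambda'}$ for any $\lambda'$ as in \eqref{eq:link}. Then $C_{\beta,\xi'}(M_{\mf l}(\lambda))$ is a bounded exact complex of projective objects, so it is contractible. By Bernstein and Gelfand \cite[Theorem 3.5]{bg}, evaluation at $M_{\mf l}(\lambda)$ is fully faithful on projective $\xi_\lambda$-functors (we may extend scalars to apply this). Hence $C_{\beta,\xi'}$ is contractible as a complex of functors, and $C_{\beta,\xi'}(U)$ is exact. Lemma \ref{lem:link} now gives (1).
\end{proof}

\section{Extension from the big cell}

In this section $U$ is a locally analytic representation of $P^-$ which is $Z$-bounded over $L_P$. We fix a finite decomposition $U=\bigoplus_{j\ge0}U_j$ into closed $L_P$-stable subspaces and put $\nabla_k=\bigoplus_jA_{k-j}\otimes U_j$. For Theorem A, the trivial decomposition suffices. Identify $N$ with the big cell in $P^-\backslash G$. For $f\in\Ind_{P^-}^GU$, let $f_k\in\nabla_k$ be the degree $k$ part of the Taylor series of $f|_N$ at $1$.

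Call a closed subrepresentation $I\subset\Ind_{P^-}^GU$ \emph{homogeneous} if it is stable under multiplication by locally constant functions on $P^-\backslash G$, and $f_k\one_{N_0}\in I$ for all $f\in I$ and all $k$. The full induction is an example. For homogeneous $I$, put
\[M=\{f\in\nabla(U):f\one_{N_0}\in I\}.\]
This is a graded $(\mf g,P)$-submodule with closed pieces $M_k$, and $M\otimes C_c^{\rm sm}(N)\subset I$. A $(\mf g,P)$-equivariant map $\Phi$ on $M\otimes C_c^{\rm sm}(N)$ is called continuous if $\varphi(f)=\Phi(f\one_{N_0})$ is continuous on each $M_k$.

\begin{theo}\label{thm:ext}
If $I$ is homogeneous and $V$ is admissible, then restriction is a bijection
\[\Hom_G(I,V)\xrightarrow{\ \sim\ }\Hom_{(\mf g,P)}(M\otimes C_c^{\rm sm}(N),V).\]
\end{theo}

Fix $\Phi$ in the right-hand side. Since $N_0$ is a disjoint union of cosets of $N_1$,
\begin{equation}\label{eq:rec}
\varphi(f)=\sum_{n\in N_0/N_1}nz\,\varphi(z^{-1}n^{-1}f).
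\end{equation}
Apply Lemma \ref{lem:an}(1),(2), for the group $L_P$, to the unit balls of $Z$-stable Banach subspaces of $U$. We find that every bounded subset of $U$ lies in a closed bounded $\mc O_L$-module $U^\circ=\bigoplus U_j^\circ$ with the following properties: $z^{\pm1}$ are bounded on $U^\circ[1/p]$, and for some $m\ge m_0$ the module $U^\circ$ is $p^m\mf h^0$-stable and $p^m\mf h^0$-analytic. Fix such a $U^\circ$ and put $\Lambda_k=M_k\cap(A^\circ\otimes U^\circ)$. Then $\Lambda_{\le k}=\bigoplus_{j\le k}\Lambda_j$ is stable under $N_0$, $\mf h^+$ and $p^m\mf h^0$. There is also a constant $c$ with
\begin{equation}\label{eq:contract}
z^{-1}\Lambda_k\subset p^{k-c}\Lambda_k\qquad(k\ge0).
\end{equation}

\begin{prop}\label{prop:bounded}
The set $\bigcup_k\varphi(\Lambda_k)$ is bounded in $V$.
\end{prop}

\begin{proof}
We first find a radius of analyticity that is independent of $k$. The set $B_k=\varphi(\Lambda_{\le k})$ is bounded and $\mf h^+$-stable, and it consists of $N_0$-polynomial vectors. It is $p^{m+s}\mf h$-analytic for some $s\geq0$ depending on $k$. The map $\varphi$ commutes with $\exp(\mf h^0)$, because this group normalizes $N_0$. So Lemma \ref{lem:an}(3), applied with $\mf q=p^m\mf h^0$ and then with $\mf q=p^m\mf h^+$, shows that $B_k$ is $\mf a_s$-analytic. By \eqref{eq:rec} and \eqref{eq:contract}, we have $B_k\subset p^{-c}\sum_nnzB_k$. If $s\ge1$, Lemma \ref{lem:improve} then shows that $B_k$ is $\mf a_{s-1}$-analytic. Repeating this, we find that every $B_k$ is $\mf a_0$-analytic.

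Let $\|\cdot\|$ be the norm on $\mf a_0$-analytic vectors with unit ball $B_{\mf a_0}$. By Lemma \ref{lem:adm}, the numbers $a_k=\sup_{f\in\Lambda_k}\|\varphi(f)\|$ are finite. Let $B^+$ be the set of $N_0$-polynomial vectors $v$ with $\UU(\mf h^+)v\subset B_{\mf a_0}$. By Lemmas \ref{lem:improve} and \ref{lem:adm}, $\|\cdot\|$ is bounded on $nzB^+$ for each of the finitely many $n$ in \eqref{eq:rec}. This bound does not involve $k$.

The module $\Lambda'=\bigoplus_{j\le k}p^j\Lambda_j$ is $\mf h^+$-stable, since $\mf h^+$ lowers degrees. Hence $\varphi(\Lambda')\subset xB^+$ for a scalar $x$ with $|x|=\max_{j\le k}|p|^ja_j$. For $f\in\Lambda_k$ and $n\in N_0$ we have $z^{-1}n^{-1}f\in p^{-c}\Lambda'$. Thus \eqref{eq:rec} gives
\[a_k\le C\max_{j\le k}|p|^ja_j\]
with $C$ independent of $k$. Choose $k_0\geq 1$ with $C|p|^{k_0}<1$. Then $\max_{j\le k}a_j\le C\max_{j<k_0}a_j$ for every $k$.
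\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
For $\Omega\subset N$ open, let $I(\Omega)$ be the space of $f\in I$ with compact support in $\Omega$. Let $\mc B(U^\circ)$ be the Banach space of elements of $I(N_0)$ given on $N_0$ by a power series in $(A^\circ\widehat\otimes U^\circ)[1/p]$. By homogeneity, $\bigoplus_k\Lambda_k$ is dense in its unit ball. So by Proposition \ref{prop:bounded}, $\Phi$ extends to a continuous map $\mc B(U^\circ)\to V$, and likewise to each of the Banach spaces $\bigoplus_{n\in N_0/N_s}nz^s\mc B(U^\circ)$. These extensions are compatible, by density. Every bounded subset of $I(N_0)$ is bounded in one of these Banach spaces. Hence $\Phi$ extends uniquely to a continuous map on $I(N)=\bigoplus_{n\in N/N_0}nI(N_0)$. The extension is $(\mf g,P)$-equivariant, again by density.

We claim that
\begin{equation}\label{eq:local}
\Phi(gf)=g\Phi(f)\qquad\text{whenever $g\in G$ and $f,gf\in I(N)$.}
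\end{equation}
Any two cosets of the groups $N_s$ are nested or disjoint. So by compactness it suffices to prove \eqref{eq:local} for $f\one_{N_sn^{-1}}$, where $n^{-1}$ is a given point of the support of $f$ and $s\gg0$. The point $P^-n^{-1}g^{-1}$ lies in the big cell, so $g=qyn^{-1}$ with $q\in P$ and $y\in N^-$. Write $f\one_{N_sn^{-1}}=nz^sf^{(s)}$. Then
\[g\cdot f\one_{N_sn^{-1}}=qz^s\,y_sf^{(s)},\qquad y_s=z^{-s}yz^s\longrightarrow1.\]
For large $s$, the functions $f^{(s)}$ lie in a single space $\mc B(U^\circ)$, because $z^{-1}$ preserves $(A^\circ\widehat\otimes U^\circ)[1/p]$. The unit ball of that space and its image under $\Phi$ are both $p^{m'}\mf h$-analytic for some $m'$. So for $s\gg0$, the element $y_s$ acts on both by its exponential series. The series for $y_sf^{(s)}$ converges in the closed subspace $I(N_0)$. Therefore $\Phi(y_sf^{(s)})=y_s\Phi(f^{(s)})$, and \eqref{eq:local} follows.

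Finally, partition $P^-\backslash G$ into finitely many compact open sets $\Omega$, with elements $g_\Omega\in G$ such that $\Omega g_\Omega$ lies in the big cell. Put $\widetilde\Phi(f)=\sum_\Omega g_\Omega\Phi(g_\Omega^{-1}(f\one_\Omega))$. This map is continuous. By \eqref{eq:local}, it is independent of the choices and extends $\Phi$, so it is $G$-equivariant. It is the only extension, because the translates of $I(N)$ span $I$.
\end{proof}

\begin{coro}\label{cor:os}
Suppose $\mathbf G$ is the restriction of scalars of a split group. Let $Q$ lie in the category $\mc O^{P^-}$ of \cite{os}, with opposite dual $Q^-\in\mc O^P$ as in \cite[\S3.2]{bc}. For $\pi$ smooth admissible and $V$ admissible,
\[\Hom_G(\mc F_{P^-}^G(Q,\pi),V)\simeq\Hom_{(\mf g,P)}(Q^-\otimes C_c^{\rm sm}(N,\pi),V).\]
\end{coro}

\begin{proof}
Choose a finite-dimensional $P^-$-stable subspace $W$ generating $Q$. Let $\mf d$ be the kernel of $\UU(\mf g)\otimes_{\UU(\mf p^-)}W\to Q$, and put $U=W^*\otimes\pi$. The Taylor series at $1$ of $f\in\Ind_{P^-}^GU$ is a linear map $j(f):\UU(\mf g)\otimes_{\UU(\mf p^-)}W\to\pi$. By definition, $\mc F_{P^-}^G(Q,\pi)$ consists of the $f$ with $j(gf)|_{\mf d}=0$ for all $g\in G$. This condition is local on $P^-\backslash G$, and it depends only on $P^-g$.

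Grade $U$ by the eigenspaces of $d\mu(1)$, in such a way that degree plus eigenvalue is constant on each class of eigenvalues modulo $\mathbf Z$. As $\mf d$ is stable under $d\mu(1)$, the condition $j(f)|_{\mf d}=0$ passes to each $f_k$. The polynomials satisfying it form the $N$-stable space $Q^-\otimes\pi$. So $\mc F_{P^-}^G(Q,\pi)$ is homogeneous with $M=Q^-\otimes\pi$, and Theorem \ref{thm:ext} applies.
\end{proof}

\section{The adjunction formula}

Throughout this section $V$ is admissible.

\subsection{A Fredholm alternative}\label{ss:fred}
The operator $\pi_z$ is compact only relative to the action of $\mf l$. The next result takes the place of Riesz theory. Its proof adapts the construction of spectral varieties to a non-commutative base.

\begin{prop}\label{prop:fred}
Let $F$ be a finite-dimensional $\mf l$-module. Let $E\subset F\otimes V^{N_0}$ be a closed subspace, stable under $\mf l$ and under the operators $\pi_{t_i}$ acting on the second factor. Let $c_i\in L^\times$. If the operators $x_i=\pi_{t_i}-c_i$ have no common kernel on $E$, then their Koszul complex on $E$ is exact.
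\end{prop}

\begin{proof}
Take $m\ge m_0$ so large that $p^m\mf h^0$ preserves a lattice $F^\circ\subset F$. Put $B_E=E\cap(F^\circ\otimes B_{\mf a_0})$ and $E_m=B_E[1/p]$. By Lemmas \ref{lem:improve} and \ref{lem:adm}, each $\pi_{t_i}$ maps $B_E$ into a multiple of itself. Since $E=\bigcup E_m$, it suffices to treat $E_m$.

Let $D$ be the separated completion of $E'$ for the seminorm $\sup_{B_E}|\cdot|$, and let $D^\circ$ be its unit ball. By reflexivity and the bipolar theorem, $D'=E_m$, with unit ball $B_E$. The space $D$ is a right Banach module over the noetherian algebra $R=\widehat\UU(p^m\mf h^0)[1/p]$, and the $\pi_{t_i}$ act on it by bounded $R$-linear maps. Put $T=c_1^{-1}\pi_z$.

Consider the functionals $e=f^*\otimes(\ell_j\circ y)$. Here $f^*$ runs over a basis of the lattice dual to $F^\circ$, and $y$ runs over the ordered monomials in a basis of $p^m\mf h^-$. Since $\mf n$ kills $V^{N_0}$, the PBW theorem shows that $v\in E_m$ lies in $B_E$ if and only if $|e(uv)|\le1$ for all $e$ and all $u\in\UU(p^m\mf h^0)$. By the bipolar theorem, the $e$ topologically generate $D^\circ$ over $\UU(p^m\mf h^0)$. Now $\pi_z(B_{\mf a_0}\cap V^{N_0})$ is $\mf a_{-1}$-analytic, and $p^{-\deg y}y\in\UU(\mf a_{-1})$. Hence $\|Te\|\le C|p|^{\deg y}$. It follows that
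\begin{equation}\label{eq:compact}
TD^\circ\subset D_0+pD^\circ
\end{equation}
for some finitely generated $\widehat\UU(p^m\mf h^0)$-module $D_0\subset D$.

Let $D\langle\zeta\rangle$ be the module of restricted power series over $D$. The operator $1-\zeta T$ is injective on it; call its cokernel $\widetilde D$. Apply \eqref{eq:compact} to the identity $f=(1-\zeta T)f+\zeta Tf$. Successive approximation then shows that $D_0$ generates $\widetilde D$ over $R\langle\zeta\rangle$. This ring is noetherian, so $\widetilde D$ is a noetherian module. Also $\zeta-1$ is injective on $D\langle\zeta\rangle$, with cokernel $D$. So we have quasi-isomorphisms of Koszul complexes
\[K(x_1,\dots,x_r;D)\simeq K(\zeta-1,1-\zeta T,x_2,\dots,x_r;D\langle\zeta\rangle)\simeq K(\zeta-1,x_2,\dots,x_r;\widetilde D).\]

In particular $D/\sum x_iD$ is finitely generated over $R$. Thus there is a continuous, hence open, surjection $D^r\oplus R^b\to D$ given by the $x_i$ on $D^r$. The preimage of $\sum x_iD$ is the sum of $D^r$ and a submodule of $R^b$, and it is therefore closed. So $\sum x_iD$ is closed. It is also dense, because the $x_i$ have no common kernel on $D'$. Hence it equals $D$.

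Consequently $\widetilde D=\mf i\widetilde D$, where $\mf i$ is the ideal $(\zeta-1,x_2,\dots,x_r)$ of the noetherian ring $R\langle\zeta\rangle[x_2,\dots,x_r]$, with the $x_i$ regarded as central variables. The Artin--Rees lemma holds for ideals with central generators \cite[\S4.2]{mr}. It gives $D_1=\mf iD_1$ for every submodule $D_1$ of a finite power of $\widetilde D$. Apply this to the Koszul cycles. Since $\mf i$ kills the Koszul homology, that homology vanishes. Thus $K(x_1,\dots,x_r;D)$ is an exact complex of Banach spaces, and its dual is exact too.
\end{proof}

\subsection{Sufficiency of the non-critical hypothesis}\label{ss:suff}
Call an $\mc R$-module $W$ \emph{negligible} if it has a finite filtration with $Z$ acting by a character on each graded piece, and no non-zero vector of $J_P(V)$ is killed by $\Ann_{\mc R}(W)$. Subquotients of negligible modules are negligible.

For a locally $\mf n$-nilpotent $\mf p$-module $Q$ with a compatible action of $Z$, put
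\[\mc E(Q)=\Hom_{(\mf p,N_0)}(Q,V),\qquad\mc H(Q)=\Hom_{(\mf p,N\Gamma)}(Q\otimes\mc S,V).\]
No continuity is imposed here. By Lemma \ref{lem:hecke}, $\mc H(Q)$ is $H^0$ of the Koszul complex of the $T_{t_i}-1$ on $\mc E(Q)$.

\begin{lemm}\label{lem:lift}
Let $W$ be negligible, with $\mf n$ acting by zero. Then $\mc H(W)=0$. Suppose also that $\Ext^1_{\mf p}(W',V)=0$ for all subquotients $W'$ of $W$. Then for every exact sequence $0\to Q'\to Q\to W\to0$, the map $\mc H(Q)\to\mc H(Q')$ is bijective.
\end{lemm}

\begin{proof}
By d\'evissage, we may assume that $Z$ acts on $W$ by a character $\omega'$. Let $E\subset V^{N_0}$ be the closed subspace killed by $\Ann_{\UU(\mf l)}(W)$. Then $\mc E(W)=\Hom_{\mf l}(W,E)$, and $T_t$ acts on it as $\omega'(t)^{-1}\pi_t$. Since $W$ is negligible, the operators $\pi_{t_i}-\omega'(t_i)$ have no common kernel on $E$. By Proposition \ref{prop:fred}, their Koszul complex is exact. As $\Hom_{\mf l}(W,-)$ is left exact, the Koszul complex of $\mc E(W)$ has $H^0=H^1=0$. Under the second hypothesis, $0\to\mc E(W)\to\mc E(Q)\to\mc E(Q')\to0$ is exact by Lemma \ref{lem:average}. The long exact sequence finishes the proof.
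\end{proof}

\begin{theo}\label{thm:core}
Let $U$ be a locally analytic representation of $L_P$ with a generalized central character. Suppose that for all $k\ge1$ the modules $H_{0,k}(U)$ and $H_{1,k}(U)$ are negligible, and that $\Ext^1_{\mf p}(W,V)=0$ for every subquotient $W$ of $H_{0,k}(U)$. Then $\adj_{U,V}$ is bijective.
\end{theo}

\begin{proof}
Write $\nabla=\nabla(U)$. By Theorem \ref{thm:ext} and Section \ref{ss:hecke}, we must show that every continuous $P$-equivariant map $U\otimes\mc S\to V$ extends uniquely to a continuous $(\mf g,P)$-equivariant map on $\nabla\otimes\mc S$.

\emph{Step 1: algebraic extension.} Call $\Phi\in\mc H(\nabla_{\le k})$ \emph{compatible} if it commutes with $\mf g_{-j}$ on $\nabla_{\le k-j}\otimes\mc S$ for all $j\geq1$. We show that, for $k\ge1$, a compatible $\Phi\in\mc H(\nabla_{<k})$ has a unique compatible extension to $\nabla_{\le k}$.

Let $\partial:(\mf n^-\otimes\nabla)_k\to\nabla_k$ be the action map. Put $\widetilde Q=\nabla_{<k}\oplus(\mf n^-\otimes\nabla)_k$. We view it as the pullback of $\nabla_{\le k}\to\nabla_k$ along $\partial$, so that
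\[n(Y\otimes f)=Y\otimes f+(nYf-Yf)\qquad(n\in N).\]
Extend $\Phi$ to $\theta:\widetilde Q\otimes\mc S\to V$ by $\theta(Y\otimes f\otimes s)=Y\Phi(f\otimes s)$. This commutes with $\mf l$ and $\Gamma$. For homogeneous $Y$ and $f$, and for $n\in N$, we have
\[n\theta(Y\otimes f\otimes s)=(\Ad(n)Y)\,\Phi(nf\otimes ns).\]
Expand $\Ad(n)Y$ and $nf$ into homogeneous components. Every term other than the one coming from $(Y,f)$ has total degree less than $k$, so compatibility applies to it. The sum is therefore $Y\Phi(f\otimes ns)+\Phi((nYf-Yf)\otimes ns)$. Hence $\theta$ commutes with $N$. The same computation works for $\mf n$, so $\theta\in\mc H(\widetilde Q)$.

By compatibility, $\theta$ kills the boundaries $Y\otimes Y'f-Y'\otimes Yf-[Y,Y']\otimes f$. Its restriction to $\ker\partial$ is thus an element of $\mc H(H_{1,k}(U))$, which is zero. So $\theta$ descends to $Q'=\nabla_{<k}\oplus\operatorname{im}\partial$. An extension of $\Phi$ to $\nabla_{\le k}$ is compatible exactly when it agrees with $\theta$ on $Q'$. Since $\nabla_{\le k}/Q'=H_{0,k}(U)$, Lemma \ref{lem:lift} gives exactly one such extension.

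By induction, restriction is a bijection $\Hom_{(\mf g,N\Gamma)}(\nabla\otimes\mc S,V)\to\mc H(U)$. It commutes with conjugation by $L_P$. So it identifies the $P$-equivariant maps on the two sides.

\emph{Step 2: continuity.} Let $\Phi$ be $(\mf g,P)$-equivariant, and suppose that $\varphi=\Phi(-\otimes\one_{N_0})$ is continuous on $\nabla_{<k}$, with $k\ge1$. We show that $\varphi|_{\nabla_k}$ has closed graph. Let $f_\nu\to0$ be a net in $\nabla_k$ with $\varphi(f_\nu)\to v$. For $n\in N$, the difference $nf_\nu-f_\nu$ tends to $0$ in $\nabla_{<k}$. It follows that $v\in V^{N_0}$. Using $T_t\varphi=\varphi$, it also follows that $\varphi(tf_\nu)\to\pi_tv$ for $t\in Z^+$. Hence $\varphi(af_\nu)\to av$ for every $a\in\mc R^+=\UU(\mf l)\otimes L[Z^+]$.

Suppose that $a\in\mc R^+$ kills $H_{0,k}(U)$. Then $a$ defines a linear map $\nabla_k\to(\mf n^-\otimes\nabla)_k/\ker\partial$. This map has closed graph, so it is continuous. The map $\varphi\circ\partial$ is continuous, because it sends $Y\otimes f$ to $Y\varphi(f)$. So $\varphi\circ a$ is continuous on $\nabla_k$, and $av=0$.

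In the same way, $v$ is killed by every element of $L[Z^+]$ that kills $\nabla_k$. In particular it is killed by a finite product of kernels of characters of $Z$. If $v\ne0$, then $L[Z^+]v$ therefore contains an eigenvector $v'$, which lies in $J_P(V)$. Every element of $\mc R$ is moved into $\mc R^+$ by a power of $z$, so $\Ann_{\mc R}H_{0,k}(U)$ kills $v'$. This contradicts negligibility. Hence $v=0$, and $\varphi$ is continuous on $\nabla_k$.
\end{proof}

\begin{proof}[Proof of Theorem A, (i)$\Rightarrow$(ii)]
By Proposition \ref{prop:hom}(1), $H_{i,k}(U)$ is killed by a product of ideals $\mf m_{\tau'}$ attached to companions of $\tau$. By (i), no non-zero vector of $J_P(V)$ is killed by such a product. Acyclicity gives the vanishing of $\Ext^1$ by d\'evissage. So Theorem \ref{thm:core} applies.
\end{proof}

\begin{rema}
Let $I$ be the closed subrepresentation of the induction generated by $U\otimes\mc S$. Then $\Hom_G(I,V)$ injects into $\Hom_{L_P}(U,J_P(V))$. So whenever \eqref{eq:adj} is bijective, every map $I\to V$ extends uniquely to the whole induction. In the setting of \cite[Theorem B]{bc}, $I$ is the socle. That theorem thus extends to our setting, with $I$ in place of the socle and with no algebraicity assumption.
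\end{rema}

\subsection{Necessity of the non-critical hypothesis}\label{ss:nec}
The implication (ii)$\Rightarrow$(iii) is trivial, so one implication remains.

\begin{proof}[Proof of Theorem A, (iii)$\Rightarrow$(i)]
Suppose that (i) fails for $\tau=(\omega,\xi_\lambda)$. Among the companions $\tau'=(\omega\beta,\xi_{\lambda'})$ with $U'=J_P(V)[\mf m_{\tau'}]\ne0$, choose one for which $|\beta(z)|$ is largest. We may take $\lambda'\uparrow\lambda$ and $\beta=(\lambda'-\lambda)|_Z$. By Lemma \ref{lem:link}, $V$ is non-critical and acyclic at $\tau'$. So the inclusion $U'\subset J_P(V)$ extends to a continuous $(\mf g,P)$-equivariant map $\Phi':\nabla(U')\otimes\mc S\to V$. We will construct a representation $U$ of type $\tau$ and a map $\nabla(U)\to\nabla(U')$ that kills the constants.

Let $E\subset V^{N_0}$ be the subspace with infinitesimal character $\xi_{\lambda'}$. By acyclicity and Lemma \ref{lem:average}, $E$ is injective among $\mf l$-modules with this infinitesimal character. Put $F=A_\beta$ and $F_1=(\mf n^-\otimes A)_\beta$. For each $\mf l$-module $W$ we have the differential $\partial:F_1\otimes W\to F\otimes W$. Take $W=F^*\otimes E$, and compose with the evaluation $\ev:F\otimes F^*\otimes E\to E$. This gives a continuous $\mf l$-equivariant map $F^*\otimes E\to F_1^*\otimes E$. Let $\Theta$ be the subspace of its kernel with infinitesimal character $\xi_\lambda$. It is closed and stable under $\mf l$ and the $\pi_{t_i}$.

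We claim that $\ev:F\otimes\Theta\to E$ is surjective. Put $W_\nu=M_{\mf l}(\nu)^\vee$. Dualizing the embedding $M(\lambda')\subset M(\lambda)$ of \cite[Theorem 5.1]{hum} gives a surjection $\nabla(W_\lambda)\to\nabla(W_{\lambda'})$. Compose it with evaluation at $1\in N$, which kills $\mf n^-\nabla(W_{\lambda'})$, and compare weights. We obtain a surjection $F\otimes W_\lambda\to W_{\lambda'}$ that kills the image of $\partial$. By Duflo's theorem \cite[Theorem 8.4.3]{dix}, $W_{\lambda'}$ is faithful over $\UU(\mf l)/(\ker\xi_{\lambda'})$. So this ring embeds in a product $\prod W_{\lambda'}$. By injectivity of $E$, any given $e\in E$ lies in the image of some $\mf l$-equivariant map $\prod W_{\lambda'}\to E$. The composite $F\otimes\prod W_\lambda\to E$ kills the image of $\partial$, and its image contains $e$. Its adjoint $\prod W_\lambda\to F^*\otimes E$ takes values in $\Theta$, by naturality of $\partial$. This proves the claim.

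Put $U=\Theta\cap(F^*\otimes U')$. This is a closed $L_P$-subrepresentation of $F^*\otimes U'$, and it has type $\tau$. It is also the common kernel on $\Theta$ of the operators $x_i=\pi_{t_i}-\omega\beta(t_i)$. Suppose that $U=0$. Then the $x_i$ have no common kernel on $F\otimes\Theta$, or on its closed subspace $E_1=\ker(\ev)$. By Proposition \ref{prop:fred}, the Koszul complex of $E_1$ is exact. The sequence $0\to E_1\to F\otimes\Theta\to E\to0$ then gives $U'=0$, a contradiction. So $U\ne0$.

Thus $\ev:F\otimes U\to U'$ is non-zero. Extend it by zero on the other $Z$-eigenspaces of $A$. The result is an $L_P$-equivariant map $\ev:\nabla(U)\to U'$ that kills $\mf n^-\nabla(U)$. By Frobenius reciprocity, $f\mapsto(n\mapsto\ev(nf))$ is a continuous $(\mf g,P)$-equivariant map $\nabla(U)\to\nabla(U')$. It kills $U=\nabla_0$, and it sends $f\in F\otimes U$ to the constant function $\ev(f)$. Its composite with $\Phi'$ is therefore non-zero and vanishes on $U\otimes\mc S$. By Theorem \ref{thm:ext}, $\adj_{U,V}$ is not injective.
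\end{proof}

When $\mathbf P$ is a Borel subgroup, $U$ is a multiple of the character $\omega$, and we may replace it by a line. In that case the injectivity of the single map $\adj_{\omega,V}$ already implies (i).

\subsection{The finite-dimensional case}
We now take up the setting of \cite{bc}. So $\mathbf G$ comes from a split group, and $U_0$ is a finite-dimensional locally analytic representation of $L_P$ which is simple over $\mf l$ and a sum of weight spaces. Let $\chi$ be its highest weight character, and fix a smooth character $\omega$ of $Z$. The letter $\pi$ denotes a smooth representation of $L_P$ of countable dimension with central character $\omega$. Recall from \cite{bc} that $V$ is \emph{f-$\mf p$-acyclic} if $\Ext^1_{\mf p}(W,V)=0$ for all finite-dimensional locally analytic representations $W$ of $L_P$.

\begin{coro}\label{cor:bc}
Let $V$ be admissible and f-$\mf p$-acyclic. Suppose that $J_P(V)$ has no non-zero vector of type $(\chi'|_Z\,\omega,\xi_{d\chi'})$ for any $\chi'\ne\chi$ which is strongly linked to $\chi$ and has $d\chi'$ dominant integral for $\mf l$. Then $\adj_{U_0\otimes\pi,V}$ is bijective.
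\end{coro}

\begin{proof}
We have $H_{i,k}(U_0\otimes\pi)=H_{i,k}(U_0)\otimes\pi$, and this is negligible by Proposition \ref{prop:hom}(2). Its subquotients are direct sums of $\mf l$-summands of the finite-dimensional $L_P$-representation $H_{i,k}(U_0)$. Apply Theorem \ref{thm:core}.
\end{proof}

In \cite[Theorem A]{bc}, $V$ is very strongly admissible and the entire eigenspaces $J_P(V)^{Z=\chi'\omega}$ are required to vanish.

We recall some facts from \cite[\S\S3.5--3.6]{bc}. The generalized Verma module $M_{\mf p}(U_0)$ and its dual $\nabla(U_0)$ have the same constituents in $\mc O^P$. The natural map between them has image $L(\chi)$, which occurs once. Every other constituent $L(\chi')$ is a quotient of some $M_{\mf p}(U_{\chi'})$, where $U_{\chi'}$ is finite-dimensional of highest weight $\chi'$. Let $\mc C$ be the set of these other constituents.

\begin{theo}\label{thm:fd}
Let $V$ be admissible and injective over $\UU(\mf g)$. The following are equivalent.
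\begin{enumerate}
\item[(i)] $\Hom_{(\mf g,P)}(Q\otimes\pi\otimes\mc S,V)=0$ for all $Q\in\mc C$ and all $\pi$.
\item[(ii)] $\adj_{U_0\otimes\pi,V}$ is bijective for all $\pi$.
\item[(iii)] $\adj_{U_0\otimes\pi,V}$ is injective for all $\pi$.
\end{enumerate}
These conditions hold if $J_P(V)^{Z=\chi'\omega}=0$ for every $L(\chi')\in\mc C$.
\end{theo}

\begin{proof}
For $Q\in\mc O^P$, let $K(Q)$ be the Koszul complex of the $T_{t_i}-1$ on $\Hom_{(\mf g,N_0)}(Q\otimes\omega,V)$. By Lemma \ref{lem:average}, $K$ is an exact functor. (Related exact functors appear in \cite[\S5.2]{bhs} and \cite{hhs}.) Put $\mc J(Q)=H^0(K(Q))$. This is the $\omega$-eigenspace for $Z$ in $\Hom_{(\mf g,N)}(Q\otimes\mc S,V)$. It is a smooth representation of $L_P$, because $Q$ is finitely generated over $\mf g$. We have
\[\Hom_{(\mf g,P)}(Q\otimes\pi\otimes\mc S,V)=\Hom_{L_P}(\pi,\mc J(Q)).\]
This vanishes for all $\pi$ if and only if $\mc J(Q)=0$, as one sees by taking $\pi$ to be a cyclic subrepresentation. By Theorem \ref{thm:ext}, $\adj_{U_0\otimes\pi,V}$ is obtained by applying $\Hom_{L_P}(\pi,-)$ to $\mc J(\nabla(U_0))\to\mc J(M_{\mf p}(U_0))$.

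For $Q=L(\chi')$, the space $\Hom_{(\mf g,N_0)}(Q,V)$ is a closed Hecke-stable subspace of $U_{\chi'}^*\otimes V^{N_0}$ on which $\mf l$ acts by zero. This proves the last assertion of the theorem. By Proposition \ref{prop:fred}, it also shows that $K(Q)$ is exact when $Q$ is simple and $\mc J(Q)=0$. By induction on the length, a general $Q$ has $\mc J(Q)=0$ if and only if $K$ is exact on each of its constituents.

Under (i), $K$ is therefore exact on the kernel and on the cokernel of $M_{\mf p}(U_0)\to\nabla(U_0)$. This gives (ii), and hence (iii). Under (iii), we have $\mc J(\nabla(U_0)/L(\chi))=0$. The set of constituents of this quotient is $\mc C$, so (i) follows.
\end{proof}

\section{The remaining hypotheses}

Take $G=\mathrm{SL}_2(\Qp)$, with $P$ upper triangular and $N$ identified with $\Qp$.

\begin{exam}
Acyclicity cannot be omitted from Theorem A. Let $U$ and $V$ be trivial. Then $J_P(V)=U$, so $V$ is non-critical at the type of $U$. But $\mf n$ acts surjectively on $C_c^{\rm lp}(N,L)$ and by zero on $V$. Hence the source of \eqref{eq:adj} is zero, while its target is not.
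\end{exam}

Nor can admissibility be omitted. For $\lambda\in\Zp$, put $b_k=\lambda(\lambda-1)\cdots(\lambda-k+1)$. Choose $\lambda\in\Zp\setminus\mathbf Z$ with $\liminf|b_k|^{1/k}=0$. For example, $\lambda=\sum p^{n_i}$ works if the $n_i$ grow fast enough. Let $\chi$ be a character of $L_P\simeq\Qp^\times$ with derivative $\lambda$. The type of $\chi\delta_P$ has no companions, so every $V$ is acyclic and non-critical at it.

\begin{prop}\label{prop:liouville}
There is a locally analytic representation $V$ of $G$ of compact type for which $\adj_{\chi\delta_P,V}$ is not surjective and the first formula of Theorem B fails with $U=\chi$.
\end{prop}

\begin{proof}
On $I=\Ind_{P^-}^G\chi$, the element $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $(gf)(x)=\chi(a+cx)f\bigl(\frac{b+dx}{a+cx}\bigr)$. Put $e_j=b_jx^j\one_{\Zp}$. The standard basis $X,h,Y$ of $\mf{sl}_2$ acts by
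\[Xe_j=j(\lambda-j+1)e_{j-1},\qquad he_j=(\lambda-2j)e_j,\qquad Ye_j=e_{j+1}.\]
For $1<\kappa\le p$, let $V_\kappa\subset I$ be the Banach space of sums $\sum a_je_j$ with $|a_j|\kappa^j\to0$. The elements of $p\,\mf{sl}_2(\Zp)$ act on $V_\kappa$ with norm at most $1$. By Lemma \ref{lem:an}(1), a small open subgroup $H$ acts by exponential series on the Tate algebra $L\langle x\rangle\one_{\Zp}\subset I$. So, after shrinking, $H$ acts analytically on every $V_\kappa$. Thus $V_0=\varinjlim_{\kappa\to1}V_\kappa$ is a locally analytic representation of $H$ of compact type. Let $V$ be the image of $\operatorname{c-Ind}_H^GV_0$ in $I$, with the quotient topology. It is a locally analytic representation of $G$ of compact type, and it contains $C_c^{\rm lp}(N,\chi)$.

Suppose that the inclusion $C_c^{\rm sm}(N,\chi)\subset V$ extends to a morphism $I\to V$. The composite $I\to V\to I$ fixes $e_0$, and hence every $e_j$. The translates of the $e_j$ span a dense subspace, so the composite is the identity and $V=I$. It therefore suffices, for both assertions, to show that $V\ne I$.

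If $a=0$ or $b/a\notin\Zp$, then $gV_0$ consists of functions vanishing near $0$. Otherwise put $(\beta,\gamma,\delta)=(b,c,d)/a$. On a neighborhood of $0$ that does not depend on $j$, we have
\[ge_j=\chi(a)\,b_j\,(1+\gamma x)^{\lambda-j}(\beta+\delta x)^j.\]
The coefficient of $x^k$ is
\[\chi(a)\sum_{i\le\min(j,k)}\binom ji\beta^{j-i}\delta^i\gamma^{k-i}\frac{b_{j+k-i}}{(k-i)!}.\]
Here $|\beta|\le1$, and $b_k$ divides $b_{j+k-i}$ in $\Zp$. So this coefficient has absolute value at most $C^{k+1}|b_k|$, with $C$ independent of $j$ and $k$. Hence the Taylor coefficients $c_k$ at $0$ of any $f\in V$ satisfy $\liminf|c_k|^{1/k}=0$. This fails for $\sum p^kx^k\one_{\Zp}\in I$.
\end{proof}

\end{document}
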